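\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PSL}{\mathrm{PSL}_{2}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Sup-norm bounds on average for cusp forms of even weight:\\
the dependence on the systole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $S_{2k}^{\Gamma}(z)=\sum_{j}|f_{j}(z)|^{2}\,\mathrm{Im}(z)^{2k}$, where the $f_{j}$ form an
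orthonormal basis of the cusp forms of weight $2k$ for a Fuchsian group $\Gamma$. For closed
surfaces with systole $\ell$, we bound $S_{2k}^{\Gamma}-(2k-1)/(4\pi)$ explicitly in terms of $k$ and
$\ell$ alone. For $k\geq 2$, we prove that the bound is optimal up to an absolute constant if
$k\geq\ell^{3}$, and up to a factor $O(\ell/k^{1/3})$ otherwise. In weight two we treat all cofinite
groups, and we determine the supremum up to an exponentially small error whenever it is large. We
also find the best constant in the weight two bound for subgroups of the modular group.
\end{abstract}

\section{Introduction}

\subsection{Statement of the main results}
Let $\Gamma\subset\PSL(\RR)$ be a cofinite Fuchsian group acting on the upper half-plane $\HH$, and
let $k\geq 1$ be an integer. Given a Petersson orthonormal basis $\{f_{j}\}$ of the space
$\mathcal{S}_{2k}^{\Gamma}$ of cusp forms of weight $2k$, put
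\[
S_{2k}^{\Gamma}(z):=\sum_{j}|f_{j}(z)|^{2}\,\mathrm{Im}(z)^{2k}.
\]
Suppose first that $\Gamma$ is cocompact and torsionfree, with genus $g$ and systole
$\ell=\ell_{\Gamma}$, and write
\[
T:=\cosh(\ell/2).
\]
Friedman, Jorgenson, and Kramer \cite[Theorem~A]{FJK} proved for $k\geq 2$ that
\begin{equation}\label{eq:FJK}
\sup_{z\in\HH}S_{2k}^{\Gamma}(z)\leq\frac{2k-1}{4\pi}
+\frac{6\,e^{4\pi g/\ell}\,T^{4}}{\pi(g-1)\log T}\,T^{-k}.
\end{equation}
We ask for the best error term that depends only on $k$ and $\ell$, that is, for the size of
\[
E_{k}(\ell):=\sup\Big\{\frac{4\pi}{2k-1}S_{2k}^{\Gamma}(z)-1\;\Big|\;
z\in\HH,\ \Gamma\text{ cocompact and torsionfree},\ \ell_{\Gamma}=\ell\Big\}.
\]
The answer is expressed by the function
\[
\Phi_{k}(\ell):=\bigg(\sqrt{T}+\frac{T\coth(\ell/2)}{\sqrt{k}}\bigg)\,T^{-2k}.
\]

\noindent\textbf{Theorem A.} \emph{Let $\ell>0$.}
\begin{enumerate}
\item[(1)] \emph{If $\Gamma$ is cocompact and torsionfree with $\ell_{\Gamma}=\ell$, then for all
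$k\geq 1$ we have}
\[
\sup_{z\in\HH}S_{2k}^{\Gamma}(z)\leq\frac{2k-1}{4\pi}\big(1+500\,\Phi_{k}(\ell)\big).
\]
\item[(2)] \emph{There is an effective absolute constant $c>0$ such that for all $k\geq 2$ we have}
\[
E_{k}(\ell)\geq c\,\min\{1,k^{1/3}/\ell\}\,\Phi_{k}(\ell).
\]
\emph{In particular, $E_{k}(\ell)\asymp\Phi_{k}(\ell)$ with absolute constants for
$k\geq\max\{2,\ell^{3}\}$.}
\item[(3)] \emph{If $\ell\geq 21$ and $\theta_{\ell}:=\arccos(T/(T+1))$, then}
\[
\lim_{k\to\infty}T^{2k}E_{k}(\ell)=2\lfloor\pi/\theta_{\ell}\rfloor.
\]
\end{enumerate}
For $2\leq k<\ell^{3}$, parts (1) and (2) differ by a factor of order $\ell/k^{1/3}$, which is at most
logarithmic in $T$. We do not know the exact order of $E_{k}(\ell)$ in that range.

The case $k=1$ is the one needed in Arakelov theory, and it is not covered by the main theorems
of~\cite{FJK}. Here we allow cusps and elliptic points. Let $X$ be the compact Riemann surface
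obtained from $\Gamma\backslash\HH$ by adding the cusps. We call $\gamma\in\Gamma$ \emph{essential} if
its class in $H_{1}(X,\ZZ)$ is nonzero. Essential elements are hyperbolic. With $\ell(\gamma)$ denoting
the translation length, we put
\[
\lambda_{\Gamma}:=\min_{\gamma\text{ essential}}\ell(\gamma),\qquad
\Pi_{\Gamma}:=\sup_{\gamma\text{ essential}}\ \frac{1}{\ell(\gamma)^{2}}
\sum_{j}\bigg|\int_{z_{0}}^{\gamma z_{0}}f_{j}(z)\,\mathrm{d}z\bigg|^{2},
\]
where $\{f_{j}\}$ is an orthonormal basis of $\mathcal{S}_{2}^{\Gamma}$.

\medskip
\noindent\textbf{Theorem B.} \emph{For every cofinite group $\Gamma$ of positive genus, we have}
\begin{equation}\label{eq:B1}
\sup_{z\in\HH}S_{2}^{\Gamma}(z)\leq\min\bigg\{\frac{\coth^{2}(\lambda_{\Gamma}/4)}{4\pi},\
\frac{1}{\pi\lambda_{\Gamma}}+5\bigg\}
\end{equation}
\emph{and}
\begin{equation}\label{eq:B2}
\Pi_{\Gamma}\leq\sup_{z\in\HH}S_{2}^{\Gamma}(z)\leq\max\big\{6,\ \Pi_{\Gamma}+e^{-3\Pi_{\Gamma}}\big\}.
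\end{equation}

Thus no loss is caused by the genus, the cusps, the elliptic points, or short separating geodesics.
The bound \eqref{eq:B1} has the correct leading term both for $\lambda_{\Gamma}\to 0$ and for
$\lambda_{\Gamma}\to\infty$; see Remark~\ref{rem:sharp}. For subgroups of the modular group it gives
$S_{2}^{\Gamma}\leq 5/(4\pi)$, and a refinement of its proof yields the best constant.

\medskip
\noindent\textbf{Theorem C.} \emph{For every subgroup $\Gamma$ of finite index in $\PSL(\ZZ)$, we have}
\[
\sup_{z\in\HH}S_{2}^{\Gamma}(z)\leq\frac{1}{6\sqrt{3}}
\bigg(\frac{\Gamma(1/6)}{\Gamma(1/3)\,\Gamma(5/6)}\bigg)^{2}=0.3260\ldots
\]
\emph{Equality holds for the commutator subgroup. For all other $\Gamma$, the supremum is at most
$1/\pi=0.3183\ldots$}

\subsection{Results related to this paper}
The order of $\sup S_{2k}^{\Gamma}$ as $k\to\infty$ was studied in~\cite{FJK16}, and its leading term
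in the presence of cusps was found by Auvray, Ma, and Marinescu~\cite{AMM}. For closed surfaces,
Berman~\cite{Ber} obtained an exponentially small error. The rate $T^{-2k}$ is not new: it appears in
\cite[Theorem~5.2]{FJK}, with a constant depending on a fundamental domain. Explicit bounds in terms
of the injectivity radius were given by Aryasomayajula and Majumder~\cite{AM} and by Sun~\cite{Sun}.
Sun also writes $S_{2k}^{\Gamma}$ as a sum over geodesic loops, and locates its maximum for large $k$
on a fixed surface with disjoint systoles. The mean value inequality, used by Teo~\cite{Teo} for
$k=2$, gives $1+E_{k}(\ell)\leq(1-\cosh(\ell/4)^{2-4k})^{-1}$. This matches the order of $\Phi_{k}(\ell)$
for fixed $k$ and large $\ell$, but is exponentially weaker as $k$ grows. For $k=2$ and small $\ell$,
the bound $O(1/\ell)$ is due to Bridgeman and Wu~\cite{BW}. What Theorem~A adds is the joint dependence
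on $k$ and $\ell$, together with surfaces that attain it.

The upper bound in Theorem~A\,(3) rests on a lower bound for the angle between two systoles; such
bounds go back to Parlier~\cite{Par}, see also~\cite{FP}. The combinatorial problem behind
Theorem~A\,(2) resembles the pairing of the leaves of two trees in~\cite{AGS}. Our solution is a
randomized version of the van der Corput point set, followed by Erd\H{o}s's deletion method.

In weight two, the problem was raised for $\Gamma_{0}(N)$ by Abbes and Ullmo~\cite{AU}. Jorgenson and
Kramer~\cite{JK} proved boundedness over the subgroups of finite index of a fixed group. Explicit
bounds for cofinite groups, involving lattice point counts or fundamental domains, are in~\cite{Bru}
and \cite[Proposition~5.5]{FJK}. The result closest to Theorem~B is the recent bound
$\coth^{2}(\ell_{\Gamma}/4)/(4\pi)$ for closed surfaces of Jorgenson, Kramer, Smajlovi\'c, and Spilioti
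\cite[Remark~3.8]{JKSS}. We extend it to all cofinite groups, replace $\ell_{\Gamma}$ by
$\lambda_{\Gamma}\geq\ell_{\Gamma}$, and lower its order at $0$ from quadratic to linear. The Fourier
analysis on collars that we use is standard; compare~\cite{BW,BMMS}.

\subsection{Outline of the paper}
Section~2 fixes notation and lists the results we quote. Section~3 contains upper and lower bounds
for Poincar\'e series, and Section~4 contains the estimates for weight two. The three theorems are
proved in Section~5. The appendix constructs the point sets needed for Theorem~A\,(2).

\section{Preliminaries}

\subsubsection*{Matrices and distances.}
We use the metric of curvature $-1$. If $\gamma$ is hyperbolic and $z$ has distance $\rho$ from its
axis, then
\begin{equation}\label{eq:disp}
\sinh\big(\dist(z,\gamma z)/2\big)=\sinh\big(\ell(\gamma)/2\big)\cosh(\rho).
\end{equation}
For $\gamma=\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)\in\mathrm{SL}_{2}(\RR)$, put
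\[
A(\gamma):=\frac{(a+d)+i(b-c)}{2},\qquad B(\gamma):=\frac{(a-d)+i(b+c)}{2}.
\]
Direct computation gives $|A|^{2}-|B|^{2}=1$, $A(\gamma^{-1})=\overline{A(\gamma)}$,
\[
|A(\gamma)|=\cosh\big(\dist(i,\gamma i)/2\big)=\tfrac12\big(\|\gamma\|+\|\gamma\|^{-1}\big)
\]
with the operator norm $\|\cdot\|$, and
\begin{equation}\label{eq:trace}
\tfrac12\tr(\gamma_{1}\gamma_{2}^{-1})=
\mathrm{Re}\big(A(\gamma_{1})\overline{A(\gamma_{2})}-B(\gamma_{1})\overline{B(\gamma_{2})}\big).
\end{equation}

\subsubsection*{Cusp forms.}
The Petersson norm is $\|f\|^{2}=\int_{\Gamma\backslash\HH}|f|^{2}y^{2k-2}\,\mathrm{d}x\,\mathrm{d}y$.
If $\mathcal{S}_{2k}^{\Gamma}\neq 0$, then $S_{2k}^{\Gamma}(z)$ is the maximum of $|f(z)|^{2}y^{2k}$
over the forms of norm one. For $\Gamma$ cocompact and torsionfree and $k\geq 2$, the classical
Poincar\'e series for the Bergman kernel (see, e.g., \cite[Theorem~1.1]{Sun}) reads
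\begin{equation}\label{eq:poincare}
S_{2k}^{\Gamma}(i)=\frac{2k-1}{4\pi}\sum_{\gamma\in\Gamma}A(\gamma)^{-2k},
\end{equation}
and it converges absolutely. Any other point is moved to $i$ by conjugating $\Gamma$.

\subsubsection*{Quoted results.}
\begin{enumerate}
\item[(Q1)] In a torsionfree Fuchsian group, the elements moving a given point by less than
$2\,\mathrm{arcsinh}(1)=1.76\ldots$ lie in one cyclic subgroup \cite[Theorem~8.3.1]{Bea}.
\item[(Q2)] (J{\o}rgensen) If $\gamma,\delta$ generate a non-elementary discrete group, then
$|\tr^{2}\gamma-4|+|\tr[\gamma,\delta]-2|\geq 1$ \cite[Theorem~5.4.1]{Bea}.
\item[(Q3)] (Stebe) Non-conjugate elements of the fundamental group of a closed orientable surface
remain non-conjugate in some finite quotient~\cite{Ste}.
\item[(Q4)] If $G$ is holomorphic on the unit disk $\DD$, then the set $G(\DD)$ has Euclidean area at
least $\pi|G'(0)|^{2}$; here multiplicities are \emph{not} counted~\cite{ATU,BMMPR}.
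\end{enumerate}

\section{Effective estimates for Poincar\'e series}

\subsection{The counting lemma}
In this subsection and the next, $\Gamma$ is cocompact and torsionfree with systole $\ell$. Every
$\gamma\neq\id$ then satisfies $|\mathrm{Re}\,A(\gamma)|\geq T$. For $t\geq 0$, let
\[
N_{\Gamma}(t):=\#\{\gamma\in\Gamma\setminus\{\id\}\mid|A(\gamma)|\leq Te^{t}\}.
\]

\begin{lem}\label{lem:count}
We have
\[
N_{\Gamma}(t)\leq
\begin{cases}
17\sqrt{T}\,e^{2t}(1+9t)\big(1+2\sqrt{Tt}\big)&\text{if }\ell\geq 1,\\[1mm]
41\,e^{2t}\big(1+2(t+\sqrt{2t})/\ell\big)&\text{if }\ell<1.
\end{cases}
\]
\end{lem}

\begin{proof}
\emph{Case 1: $\ell\geq 1$.} Lift each counted element to a matrix of positive trace, and write
$A=\cosh(r)e^{i\alpha}$, $B=\sinh(r)e^{i\beta}$ with $r>0$, $|\alpha|<\pi/2$, $0\leq\beta<2\pi$. Since
$(\log\cosh r)'=\tanh r$ and $e^{-t}\leq\cos\alpha\leq e^{-\alpha^{2}/2}$, we have
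\[
\ell/2\leq r\leq\ell/2+t\coth(\ell/2),\qquad|\alpha|\leq\sqrt{2t}.
\]
For two such elements, \eqref{eq:trace} becomes
\[
\tfrac12\tr(\gamma_{1}\gamma_{2}^{-1})=\cosh(\Delta r)-\cosh r_{1}\cosh r_{2}\,(1-\cos\Delta\alpha)
+\sinh r_{1}\sinh r_{2}\,(1-\cos\Delta\beta).
\]
Suppose that
\[
|\Delta r|\leq\frac{\ell}{4},\qquad|\Delta\alpha|\leq e^{-t}\sqrt{\frac{2}{T}},\qquad
|\Delta\beta|\leq\frac{e^{-t}}{T}\sqrt{\frac{3(T-1)}{2}}.
\]
Then the half-trace is at least $1-T$ and less than $\cosh(\ell/4)+\frac34(T-1)\leq T$. This forces
$\gamma_{1}=\gamma_{2}$, so each box with these side lengths contains at most one element. As
$4\coth(\ell/2)/\ell<9$ and $T/(T-1)<9$, the ranges of $r$, $\alpha$, $\beta$ are covered by at most
$1+9t$, $e^{t}(1+2\sqrt{Tt})$, and $17e^{t}\sqrt{T}$ intervals of the respective lengths.

\emph{Case 2: $\ell<1$.} Define $d>0$ by $\cosh(d/2)=Te^{t}$. If $d\leq 1.7$, then (Q1) gives
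$N_{\Gamma}(t)\leq 2d/\ell$. If $d>1.7$, choose among the points of $\Gamma i$ within distance $d$ of
$i$ a maximal subset with mutual distances greater than $1.7$. Comparing areas of disks, we see that
its size is at most
\[
\frac{\sinh^{2}(d/2+0.425)}{\sinh^{2}(0.425)}\leq 12.3\cosh^{2}(d/2).
\]
By (Q1), at most $1+3.4/\ell\leq 4.4/\ell$ orbit points lie within distance $1.7$ of any one of its
points. So for all $d$ we have $N_{\Gamma}(t)\leq 32\,T^{2}e^{2t}d/\ell$. Finally, $32\,T^{2}<41$ and
$d\leq\ell+2\arccosh(e^{t})\leq\ell+2(t+\sqrt{2t})$.
\end{proof}

\subsection{Upper bounds for Poincar\'e series}

\begin{prop}\label{prop:upper}
For $k\geq 2$, we have
$\sum_{\gamma\in\Gamma\setminus\{\id\}}|A(\gamma)|^{-2k}\leq 500\,\Phi_{k}(\ell)$.
\end{prop}

\begin{proof}
We start from
\begin{equation}\label{eq:laplace}
T^{2k}\sum_{\gamma\neq\id}|A(\gamma)|^{-2k}=2k\int_{0}^{\infty}e^{-2kt}N_{\Gamma}(t)\,\mathrm{d}t.
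\end{equation}
Insert Lemma~\ref{lem:count}, and use $2k-2\geq k\geq 2$ and
$2k\int_{0}^{\infty}e^{-kt}t^{s}\,\mathrm{d}t=2\,s!\,k^{-s}$. For $\ell\geq 1$ this bounds
\eqref{eq:laplace} by $187\sqrt{T}+468\,T/\sqrt{k}$. For $\ell<1$ it gives $82+322/(\ell\sqrt{k})$.
Since $\coth(\ell/2)\geq\max\{1,2/\ell\}$, the claim follows.
\end{proof}

\subsection{Lower bounds for Poincar\'e series}
We first reduce lower bounds for $E_{k}(\ell)$ to the construction of free groups. The argument is a
variant of the subgroup separability of surface groups~\cite{Sco}.

\begin{lem}\label{lem:close}
Let $H\neq\{\id\}$ be a finitely generated free Fuchsian group whose nontrivial elements are
hyperbolic, with least translation length $\ell$. Then $H$ lies in a cocompact torsionfree group of
systole $\ell$, and for $k\geq 2$ we have
\[
E_{k}(\ell)\geq\sum_{\gamma\in H\setminus\{\id\}}A(\gamma)^{-2k}.
\]
\end{lem}

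\begin{proof}
There is a cocompact torsionfree group $\Gamma_{0}\supset H$ with a retraction
$r\colon\Gamma_{0}\to H$. Indeed, if $H$ is cyclic, take a closed surface with a nonseparating simple
geodesic of length $\ell$ and use homology. Otherwise, double the compact convex core of
$H\backslash\HH$ along its boundary and use the folding map.

Let $W\subset\Gamma_{0}\setminus H$ be finite, so that $\gamma\neq r(\gamma)$ for $\gamma\in W$. Up to
conjugacy, $\Gamma_{0}$ has finitely many elements $\delta\neq\id$ with $\ell(\delta)<\ell$. No such
$\delta$ is conjugate to $r(\delta)\in H$. By (Q3), which implies residual finiteness, there is a
homomorphism $q$ of $\Gamma_{0}$ onto a finite group such that $q(\gamma)\neq q(r(\gamma))$ for
$\gamma\in W$, and such that $q(\delta)$ and $q(r(\delta))$ are non-conjugate for all these $\delta$.
The subgroup
\[
\Gamma:=\{\gamma\in\Gamma_{0}\mid q(\gamma)=q(r(\gamma))\}
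\]
has finite index, contains $H$, misses $W$, and contains no conjugate of any $\delta$. So
$\ell_{\Gamma}=\ell$. The sums of $A(\gamma)^{-2k}$ over $\Gamma$ and over $H$ differ by at most
$\sum_{\Gamma_{0}\setminus(H\cup W)}|A(\gamma)|^{-2k}$, which is arbitrarily small for large $W$. Now
apply \eqref{eq:poincare}.
\end{proof}

Write $R(\varphi):=\big(\begin{smallmatrix}\cos\varphi&-\sin\varphi\\
\sin\varphi&\cos\varphi\end{smallmatrix}\big)$ and $D(\Lambda):=\mathrm{diag}(\Lambda,\Lambda^{-1})$.

\begin{lem}\label{lem:cone}
Let $x_{j}=R(\varphi_{j})D(\Lambda_{j})R(-\psi_{j})$ with $T\leq\Lambda_{j}\leq 4T$, and let
$\kappa_{j}:=|\cos(\varphi_{j+1}-\psi_{j})|$, where $j=1,\ldots,m$ is read modulo $m$. If
$T\kappa_{j}\geq 8$ for $j<m$, then
\[
|A(x_{1}\cdots x_{m})|\geq\frac{T}{2}\prod_{j<m}\frac{T\kappa_{j}}{2}.
\]
If also $T\kappa_{m}\geq 8$, then $x_{1}\cdots x_{m}$ has spectral radius at least
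$\prod_{j\leq m}(T\kappa_{j}/2)$.
\end{lem}

\begin{proof}
Put $D_{j}:=D(\sqrt{\Lambda_{j}})$ and $M_{j}:=D_{j}R(\varphi_{j+1}-\psi_{j})D_{j+1}$. In absolute
value, the upper left entry of $M_{j}$ is at least $T\kappa_{j}$, the off-diagonal entries are at most
$2$, and the last entry is at most $1$. If $T\kappa_{j}\geq 8$, then $M_{j}$ therefore preserves the
cone $|y|\leq|x|$ in $\RR^{2}$, and on it multiplies $|x|$ by at least $T\kappa_{j}/2$. Both claims
follow, because
\[
x_{1}\cdots x_{m}=R(\varphi_{1})D_{1}M_{1}\cdots M_{m-1}D_{m}R(-\psi_{m}),
\]
and this matrix is conjugate to $M_{1}\cdots M_{m}$.
\end{proof}

A matrix of spectral radius at least $2T>e^{\ell/2}$ is hyperbolic of translation length greater than
$\ell$. This motivates condition (b) below.

\begin{defn}\label{def:adm}
A \emph{cycle} in a set $P\subset\RR^{2}$ is a sequence of distinct points $p_{j}=(u_{j},v_{j})\in P$,
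where $j=1,\ldots,m$ is read modulo $m$ and $m\geq 2$ is even. Its \emph{jumps} are
$\delta_{j}:=|u_{j+1}-u_{j}|$ for odd $j$ and $\delta_{j}:=|v_{j+1}-v_{j}|$ for even $j$. Given
$T\geq 32$ and $k\geq 2$, a nonempty set $P\subset[0,1]^{2}$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] distinct points of $P$ differ by at least $32/T$ in each coordinate;
\item[(b)] every cycle in $P$ satisfies $\prod_{j}(T\delta_{j}/4)\geq 2T$;
\item[(c)] every $(u,v)\in P$ satisfies $|u-v|\leq 1/(2\sqrt{k})$ and $\cos(2k(u-v))\geq 1/2$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:lower}
If $P$ is admissible, then $E_{k}(\ell)\geq\frac12|P|\,T^{-2k}$.
\end{prop}

\begin{proof}
For $p=(u,v)\in P$, define $\Lambda\in[T,4T]$ by $\Lambda+\Lambda^{-1}=2T/\cos(u-v)$, and put
\[
g_{p}:=R(u)D(\Lambda)R(-v),\qquad\text{so that}\qquad g_{p}^{-1}=R(v+\pi/2)D(\Lambda)R(-u-\pi/2).
\]
Then $A(g_{p})=Te^{-i(u-v)}/\cos(u-v)$, and $g_{p}$ has translation length $\ell$. To each pair of
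letters $x,y\in\{g_{p}^{\pm1}\}$ that can be consecutive in a reduced word, attach a weight
$\omega(x,y)$ by
\[
\omega(g_{p}^{-1},g_{p'}):=\frac{T|u-u'|}{4},\qquad\omega(g_{p},g_{p'}^{-1}):=\frac{T|v-v'|}{4},\qquad
\omega(g_{p},g_{p'})=\omega(g_{p}^{-1},g_{p'}^{-1}):=\frac{T}{4}.
\]
The number $\kappa$ of Lemma~\ref{lem:cone} equals $|\sin(u-u')|$ in the first case, equals
$|\sin(v-v')|$ in the second, and is at least $\cos 1$ in the last. Hence $T\kappa/2\geq\omega\geq 8$.

\emph{Step 1: Translation lengths.} We claim that the weights around a cyclically reduced word of
length $m\geq 2$ have product at least $2T$. If two consecutive letters have the same exponent, the
product is at least $8\cdot T/4$. Otherwise, up to a cyclic shift, the word is
$g_{p_{1}}^{-1}g_{p_{2}}\cdots g_{p_{m-1}}^{-1}g_{p_{m}}$ with $p_{j}\neq p_{j+1}$. If the $p_{j}$ are
distinct, we apply~(b). If not, choose $a<b$ with $p_{a}=p_{b}$ and $b-a$ minimal. For $b-a$ even,
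$p_{a},\ldots,p_{b-1}$ is a cycle up to a cyclic shift, and its weights are among those of the word.
For $b-a$ odd, the same holds for $p_{a+1},\ldots,p_{b-1}$, except for the closing jump. The weight of
that jump is at most the sum, hence at most the product, of the weights of the steps $p_{a}\to p_{a+1}$
and $p_{b-1}\to p_{b}$. In both cases (b) gives the claim.

By Lemma~\ref{lem:cone}, the $g_{p}$ freely generate a group $H$ whose nontrivial elements have
$|\tr|\geq 2T$. In particular, $H$ is discrete, and Lemma~\ref{lem:close} applies to it.

\emph{Step 2: The Poincar\'e series of $H$.} By (c), we have $\cos^{2k}(u-v)\geq 1-k(u-v)^{2}\geq 3/4$.
So the words of length one contribute
\[
2T^{-2k}\sum_{(u,v)\in P}\cos^{2k}(u-v)\cos(2k(u-v))\geq\tfrac34|P|\,T^{-2k}.
\]
By (a), we have $|P|\leq T/16$, and for every letter $x$,
\[
\sum_{y\neq x^{-1}}\omega(x,y)^{-2k}\leq 2\sum_{j\geq 1}(8j)^{-2k}+\frac{T}{16}\Big(\frac{T}{4}\Big)^{-2k}
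\leq 5\cdot 8^{-2k}.
\]
By Lemma~\ref{lem:cone}, the longer words therefore contribute in absolute value at most
\[
2|P|\,(T/2)^{-2k}\sum_{j\geq 1}(5\cdot 8^{-2k})^{j}\leq 12\cdot 4^{-2k}|P|\,T^{-2k}
\leq\tfrac{1}{20}|P|\,T^{-2k}.\qedhere
\]
\end{proof}

\section{Effective estimates in weight two}
In this section $\Gamma$ is cofinite of positive genus. For $f\in\mathcal{S}_{2}^{\Gamma}$, the form
$f(z)\,\mathrm{d}z$ descends to a holomorphic differential on $X$. Hence the period
$\mathrm{per}_{f}(\gamma):=\int_{z}^{\gamma z}f$ vanishes unless $\gamma$ is essential.

\subsection{The area lemma}

\begin{lem}\label{lem:area}
Identify $\HH$ with $\DD$ by a M\"obius map sending $z$ to $0$. Let $\Omega\subset\DD$ be a simply
connected domain containing $0$, with conformal radius $r$ at $0$. If
$\gamma\Omega\cap\Omega=\emptyset$ for all essential $\gamma$, then
$S_{2}^{\Gamma}(z)\leq 1/(4\pi r^{2})$.
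\end{lem}

\begin{proof}
Let $\|f\|=1$, and let $F$ be a primitive of $f$. By hypothesis, $F$ takes equal values at
$\Gamma$-equivalent points of $\Omega$. So $F(\Omega)=F(\Omega')$ for a measurable set
$\Omega'\subset\Omega$ that meets each orbit at most once. The area of the set $F(\Omega)$ is thus at
most $\|f\|^{2}=1$. Composing $F$ with a Riemann map of $\Omega$ fixing $0$, we obtain a function on
$\DD$ whose derivative at $0$ has modulus $2r\,\mathrm{Im}(z)|f(z)|$. Now apply (Q4).
\end{proof}

Take for $\Omega$ the hyperbolic disk of radius $\arccosh(\tau)$, where $\tau>1$. This shows that
\begin{equation}\label{eq:disk}
S_{2}^{\Gamma}(z)\leq\frac{1}{4\pi}\,\frac{\tau+1}{\tau-1}\qquad
\text{if }\cosh\big(\dist(z,\gamma z)/2\big)\geq\tau\text{ for all essential }\gamma.
\end{equation}

\subsection{Upper bounds in collars}

\begin{lem}\label{lem:collar}
Suppose that $\sinh(\dist(z,\gamma z)/2)\leq 1/4$ for some essential $\gamma$. Then there are numbers
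$\sigma\geq 0$ and $x$ such that
\[
S_{2}^{\Gamma}(z)\leq\sigma+8x^{3/2}e^{-5x/2},\qquad
\sigma\leq\min\Big\{\Pi_{\Gamma},\ \frac{1}{\pi\lambda_{\Gamma}}+\frac12\Big\},\qquad
x\geq\max\{2,\ 1.9\,\sigma\}.
\]
\end{lem}

\begin{proof}
No element of $\Gamma$ reverses the axis of $\gamma$, since $\gamma$ and $\gamma^{-1}$ have different
homology classes. So the stabilizer of the axis is infinite cyclic, and we may assume that $\gamma$
generates it. After conjugation, $\gamma w=e^{L}w$ with $L=\ell(\gamma)\geq\lambda_{\Gamma}$ and
$s:=\sinh(L/2)\leq 1/4$. Write $w=ie^{\zeta}$ with $\eta:=\mathrm{Im}(\zeta)\in(-\pi/2,\pi/2)$. The
metric is $|\mathrm{d}\zeta|/\cos\eta$, and the distance to the axis is $\arccosh(1/\cos\eta)$.

If $\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)\in\Gamma\setminus\langle\gamma\rangle$, then
(Q2) gives $4s^{2}(1+|bc|)\geq 1$, hence $|bc|\geq 3/(16s^{2})\geq 3$. This element moves the axis to a
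disjoint geodesic at distance $\delta$, where $\cosh\delta=|1+2bc|$, and so
$\cosh^{2}(\delta/2)\geq 3/(16s^{2})$. Consequently, the strip
\[
|\eta|<\eta_{0}:=\arccos(4s/\sqrt{3}),
\]
taken modulo $\zeta\mapsto\zeta+L$, embeds in $\Gamma\backslash\HH$. From $s\leq 1/4$ we get
$2\eta_{0}\geq 1.9$ and $\pi-2\eta_{0}\leq 2.5\,L$.

Let $\zeta_{z}$, $\eta_{z}$ be the coordinates of $z$, and put $x:=\cos(\eta_{z})/L$. By
\eqref{eq:disp}, we have $\cos\eta_{z}\geq 4s$. Therefore $x\geq 2$ and
\[
\eta_{0}-|\eta_{z}|\geq\cos\eta_{z}-\cos\eta_{0}\geq(1-1/\sqrt{3})Lx\geq\frac{5Lx}{4\pi}.
\]
Choose $f$ of norm one with $|f(z)|^{2}\,\mathrm{Im}(z)^{2}=S_{2}^{\Gamma}(z)$, and write
$f(w)\,\mathrm{d}w=\phi(\zeta)\,\mathrm{d}\zeta$ with
$\phi(\zeta)=\sum_{n}a_{n}e^{2\pi in(\zeta-\zeta_{z})/L}$. Then $a_{0}=\mathrm{per}_{f}(\gamma)/L$ and
$S_{2}^{\Gamma}(z)=|\sum_{n}a_{n}|^{2}\cos^{2}\eta_{z}$. Parseval's identity on the strip gives
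\[
1\geq 2\eta_{0}L|a_{0}|^{2}+\sum_{n\neq 0}|a_{n}|^{2}\,\frac{L^{2}(e^{5|n|x}-1)}{4\pi|n|}.
\]
Put $\sigma:=|a_{0}|^{2}\cos^{2}\eta_{z}$. Then $\sigma\leq\Pi_{\Gamma}$, $\sigma\leq x/1.9$, and
$\sigma\leq 1/(2\eta_{0}L)\leq 1/(\pi L)+1/2$. By Cauchy--Schwarz,
\[
\Big|\sum_{n\neq 0}a_{n}\Big|^{2}\cos^{2}\eta_{z}\leq 8\pi x^{2}\sum_{n\geq 1}\frac{n}{e^{5nx}-1}
\leq 26\,x^{2}e^{-5x}.
\]
Hence $S_{2}^{\Gamma}(z)\leq(\sqrt{\sigma}+\sqrt{26}\,xe^{-5x/2})^{2}\leq\sigma+8x^{3/2}e^{-5x/2}$.
\end{proof}

\section{Main results}

\subsection{Main results in the cofinite setting}

\begin{proof}[Proof of Theorem B]
The first bound in \eqref{eq:B1} is \eqref{eq:disk} with $\tau=\cosh(\lambda_{\Gamma}/2)$. For
$\lambda_{\Gamma}\geq 1$ it is less than $5$, so for the second bound we may assume
$\lambda_{\Gamma}<1$. If the hypothesis of Lemma~\ref{lem:collar} fails at $z$, then \eqref{eq:disk}
with $\tau=\sqrt{17}/4$ gives $S_{2}^{\Gamma}(z)<5.26<5+1/\pi$. If it holds, then
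$S_{2}^{\Gamma}(z)\leq 1/(\pi\lambda_{\Gamma})+1$, because $8x^{3/2}e^{-5x/2}<0.16$ for $x\geq 2$. This
proves \eqref{eq:B1}.

Suppose next that $S_{2}^{\Gamma}(z)>6$. Then Lemma~\ref{lem:collar} applies at $z$, with $\sigma>5.8$
and $x\geq 1.9\,\sigma>11$. It follows that $8x^{3/2}e^{-5x/2}\leq e^{-1.6x}\leq e^{-3\sigma}$. Since
$\sigma+e^{-3\sigma}$ increases for $\sigma\geq 1$, we obtain the upper bound in \eqref{eq:B2}. For the
lower bound, integration along the axis of $\gamma$ gives
$|\mathrm{per}_{f}(\gamma)|^{2}\leq\ell(\gamma)^{2}\sup S_{2}^{\Gamma}$ whenever $\|f\|=1$. The maximum
of the left side over such $f$ is $\sum_{j}|\mathrm{per}_{f_{j}}(\gamma)|^{2}$.
\end{proof}

\begin{rem}\label{rem:sharp}
On a closed surface of genus $g$, the mean of $S_{2}^{\Gamma}$ is $g/(4\pi(g-1))>1/(4\pi)$, however
large $\lambda_{\Gamma}$ is. At the other end, every once-punctured torus satisfies
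$\sup S_{2}^{\Gamma}\geq 1/(\pi\lambda_{\Gamma})$, and here $\lambda_{\Gamma}$ can be arbitrarily
small. To see this, give $X$ its flat metric of area one. A primitive period $p$ determines a flat
cylinder of modulus $|p|^{-2}$ that avoids the puncture. If $\gamma$ represents its core, the cylinder
lifts to $\langle\gamma\rangle\backslash\HH$, which has modulus $\pi/\ell(\gamma)$. So all nonzero
periods satisfy $|p|^{2}\geq\lambda_{\Gamma}/\pi$, whence $\Pi_{\Gamma}\geq 1/(\pi\lambda_{\Gamma})$.
\end{rem}

\subsection{Main results in the cocompact setting}

\begin{proof}[Proof of Theorem A\,(1)]
For $k\geq 2$, combine \eqref{eq:poincare} with Proposition~\ref{prop:upper}. For $k=1$, we use
\eqref{eq:B1} together with $\lambda_{\Gamma}\geq\ell$ and $\Phi_{1}(\ell)\geq 1/\sinh(\ell/2)$. If
$\ell\geq 1$, then
\[
4\pi S_{2}^{\Gamma}(z)-1\leq\frac{2\coth(\ell/4)}{\sinh(\ell/2)}\leq 9\,\Phi_{1}(\ell).
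\]
If $\ell<1$, then $4\pi S_{2}^{\Gamma}(z)\leq 4/\ell+20\pi\leq 67\,\Phi_{1}(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem A\,(3)]
Let $N(t)$ be the maximum of $N_{\Gamma}(t)$ over all $\Gamma$ with systole $\ell$, and let
$N_{0}:=\lim_{t\downarrow 0}N(t)$. The integer $N_{0}$ is even, as elements are counted along with
their inverses. By \eqref{eq:poincare}, \eqref{eq:laplace}, and Lemma~\ref{lem:count}, we have
$\limsup_{k}T^{2k}E_{k}(\ell)\leq N_{0}$. For each $t>0$, take $N_{0}$ elements counted by some
$N_{\Gamma}(t)$, with positive traces. Along a sequence $t\to 0$, their invariants $(A,B)$ converge to
$(T,\sinh(\ell/2)e^{i\beta_{j}})$, $1\leq j\leq N_{0}$. By \eqref{eq:trace},
\[
T^{2}-(T^{2}-1)\cos(\beta_{j}-\beta_{j'})\geq T\qquad(j\neq j').
\]
So the $\beta_{j}$ are $\theta_{\ell}$-separated modulo $2\pi$, and $N_{0}\leq 2n$ with
$n:=\lfloor\pi/\theta_{\ell}\rfloor$.

Conversely, consider the $2n$ letters $x_{\varphi}:=R(\varphi)D(e^{\ell/2})R(-\varphi)$, where
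$\varphi\in\frac{\pi}{2n}\ZZ/\pi\ZZ$. They satisfy $A(x_{\varphi})=T$ and
$x_{\varphi}^{-1}=x_{\varphi+\pi/2}$. If $\varphi'\neq\varphi+\pi/2$, then
\[
\tfrac12\tr(x_{\varphi}x_{\varphi'})=T^{2}+(T^{2}-1)\cos\big(2(\varphi-\varphi')\big)
\geq T^{2}-(T^{2}-1)\cos\theta_{\ell}=T,
\]
and $|\cos(\varphi-\varphi')|\geq\sin(\theta_{\ell}/2)\geq 1/(2\sqrt{T})$. Since $\ell\geq 21$, we have
$\sqrt{T}\geq 128$. By Lemma~\ref{lem:cone}, cyclically reduced words of length at least three thus
have spectral radius at least $(\sqrt{T}/4)^{3}\geq 2T$. Hence the letters generate a free Fuchsian
group with least translation length $\ell$. By Lemma~\ref{lem:close}, it lies in a cocompact
torsionfree $\Gamma$ with systole $\ell$. In $\Gamma$, the equality $|A(\gamma)|=T$ forces
$A(\gamma)=\pm T$. So by dominated convergence, $T^{2k}\sum_{\gamma\neq\id}A(\gamma)^{-2k}$ tends to
$N_{\Gamma}(0)\geq 2n$.
\end{proof}

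\subsection{Lower bounds for the sup-norm}

\begin{proof}[Proof of Theorem A\,(2)]
\emph{Case 1: $T<32$.} Apply Lemma~\ref{lem:close} to $H=\langle D(e^{\ell/2})\rangle$. Using
$\cosh x\leq e^{x^{2}/2}$, we find
\[
E_{k}(\ell)\geq\sum_{n\neq 0}\cosh(n\ell/2)^{-2k}
\geq\max\big\{2T^{-2k},\ \lfloor 1/(\ell\sqrt{k})\rfloor\big\}.
\]
This suffices, since here $\Phi_{k}(\ell)\leq\big(38+64/(\ell\sqrt{k})\big)T^{-2k}$.

\emph{Case 2: $T\geq 32$.} The points $(u,u)\in[0,1]^{2}$ with $u\in(6/\sqrt{T})\ZZ$ form an admissible
set of size at least $\sqrt{T}/6$. Put $\mu:=\min\{1,k^{1/3}/\ell\}$ and $\varepsilon_{0}:=10^{-12}$.
As $\coth(\ell/2)<2$, by Proposition~\ref{prop:lower} it remains to find an admissible set of size at
least $\varepsilon_{0}\mu T/(18\sqrt{k})$. If $\varepsilon_{0}\mu T/k<9$, the set just given is large
enough. Otherwise there is an integer $h\geq 1$ such that
\[
M:=9^{h}=\varepsilon T/k\qquad\text{with}\qquad\varepsilon_{0}\mu/9<\varepsilon\leq\varepsilon_{0}\mu.
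\]
We put
\[
w:=\frac{1}{16\sqrt{k}},\qquad Q:=\frac{Tw}{4M}=\frac{\sqrt{k}}{64\,\varepsilon},\qquad
\nu:=2^{13}\varepsilon,\qquad\text{so that}\qquad\nu MQ^{2}=2T.
\]
Since $9^{h}\leq T$, we have $h\leq\ell$, and so $\varepsilon h\leq\varepsilon_{0}k^{1/3}$. Hence
$Q/h\geq 1/(64\varepsilon_{0})$ and $Q^{2}/(\nu h^{3})\geq 2^{-25}\varepsilon_{0}^{-3}$, and the
hypotheses of Lemma~\ref{lem:net} of the Appendix hold. Let $P_{0}$ be the set it provides, and let
$P_{1}\subset[1/4,3/4]^{2}$ be the union of the blocks
\[
\Big(\frac14+2wj\Big)(1,1)+\frac{w}{M}P_{0}\qquad\big(0\leq j<\lfloor 4\sqrt{k}\rfloor\big).
\]
Then $|P_{1}|\geq\frac32\sqrt{k}\,M$. Condition (a) holds for $P_{1}$ because $Q\geq 8$. For a cycle
inside one block, the product in (b) is at least $\nu MQ^{2}=2T$. A cycle meeting several blocks has
two jumps of size at least $w$, so the product is at least $(Tw/4)^{2}=T^{2}/(2^{12}k)\geq 2T$. Thus (b)
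holds.

All points of $P_{1}$ satisfy $|u-v|\leq w$, which implies (c) if $k<40$. If $k\geq 40$, translate
$P_{1}$ by $(a,0)$, with $a$ uniformly distributed in $[-\pi/(2k),\pi/(2k)]$. The translate lies in
$[0,1]^{2}$ and satisfies (a), (b), and $|u-v|\leq 1/(2\sqrt{k})$. Each of its points satisfies
$\cos(2k(u-v))\geq 1/2$ with probability $1/3$. So some translate has an admissible subset of size at
least $\frac12\sqrt{k}\,M\geq\varepsilon_{0}\mu T/(18\sqrt{k})$.
\end{proof}

\subsection{Explicit computations for subgroups of $\PSL(\ZZ)$}
Let $\Gamma'$ be the commutator subgroup of $\PSL(\ZZ)$. It has index $6$, is generated by
$\big(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\big)$ and
$\big(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\big)$, and uniformizes the once-punctured hexagonal
torus. The groups properly containing it have genus zero.

\begin{lem}\label{lem:farey}
Let $\Gamma\neq\Gamma'$ be a subgroup of $\PSL(\ZZ)$ of finite index and positive genus. Then distinct
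axes of elements of $\Gamma$ of trace $3$ have distance at least $\log 5$.
\end{lem}

\begin{proof}
Every element of trace $3$ is conjugate in $\PSL(\ZZ)$ to
$\big(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\big)$. Its axis therefore crosses edges of the Farey
tessellation only at their elliptic points of order two. So exactly three such axes meet the triangle
$(0,1,\infty)$, namely the half circles of radius $\sqrt{5}/2$ centered at $-1/2$, $1/2$, $3/2$. They
are permuted by the rotation of this triangle, and the first two belong to the above generators of
the normal subgroup $\Gamma'$. Since $\Gamma\not\supset\Gamma'$, two distinct axes as in the lemma never
meet a common Farey triangle.

They thus determine disjoint lines in the dual tree. A path from the first axis to the second must
reach the uncrossed side of a triangle met by the first axis, and then, possibly at the same moment,
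the uncrossed side of a triangle met by the second. The distance from an axis to such a side equals
the distance from the third half circle to the imaginary axis, which is
$\arccosh(3/\sqrt{5})=\frac12\log 5$.
\end{proof}

\begin{proof}[Proof of Theorem C]
In genus zero we have $S_{2}^{\Gamma}=0$. In steps (1)--(3), let $\Gamma\neq\Gamma'$ have positive genus.

(1) If $\cosh(\dist(z,\gamma z)/2)\geq 5/3$ for all essential $\gamma$, then \eqref{eq:disk} gives
$S_{2}^{\Gamma}(z)\leq 1/\pi$. Otherwise this inequality fails for some $\gamma$, necessarily of trace
$3$. By \eqref{eq:disp}, $z$ is within $\arccosh(8/(3\sqrt{5}))<0.62$ of its axis. By
Lemma~\ref{lem:farey}, all other axes of trace $3$ in $\Gamma$ are at distance more than $0.98$ from
$z$. Using \eqref{eq:disp} again, and noting that all remaining hyperbolic elements have trace at least
$4$, we get
\begin{equation}\label{eq:far}
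\cosh\big(\dist(z,\delta z)/2\big)>1.9\qquad\text{for all essential }\delta\neq\gamma^{\pm1}.
\end{equation}

(2) Pass to the disk model with $z=0$. Let $e_{\pm}$ be the unit vectors pointing to $\gamma^{\pm1}0$,
and put
\[
\varrho:=\frac{1}{\sqrt{5}\cos(\pi/5)}=0.552\ldots,\qquad
\Omega_{\pm}:=\big\{w\ \big|\ |w|<\varrho,\ \mathrm{Re}(w\bar{e}_{\pm})<1/\sqrt{5}\big\},\qquad
\Omega:=\Omega_{+}\cap\Omega_{-}.
\]
As $(1+\varrho^{2})/(1-\varrho^{2})<1.9$, the elements in \eqref{eq:far} move the disk $|w|<\varrho$
off itself. The bisector of $0$ and $\gamma^{\pm1}0$ has Euclidean distance at least
$\tanh(\ell(\gamma)/4)=1/\sqrt{5}$ from $0$ and bends away from $0$. So the points of $\Omega$ are
strictly closer to $0$ than to $\gamma^{\pm1}0$. If both $w$ and $\gamma w$ were in $\Omega$, each would
be strictly closer to $0$ than the other. Hence Lemma~\ref{lem:area} applies to the convex domain
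$\Omega$.

(3) Let $v_{1},v_{2}$ be the corners of $\Omega_{+}$. The map $(w-v_{1})/(w-v_{2})$ takes $\Omega_{+}$
to a sector of opening $4\pi/5$. It takes $0$ to a point of modulus one at angle $\pi/5$ from one side,
with derivative of modulus $2\sin(\pi/5)/\varrho$. So $\Omega_{+}$ and $\Omega_{-}$ have conformal
radius $q\varrho$ at $0$, where
\[
q=\frac{4\sin(\pi/4)}{5\sin(\pi/5)}=0.962\ldots
\]
For each of our three domains, with conformal radius $r$, the number $\log(\varrho/r)$ is the value at
$0$ of the harmonic function with boundary values $\log(\varrho/|w|)\geq 0$. By the maximum principle,
the function for $\Omega$ is at most the sum of those for $\Omega_{+}$ and $\Omega_{-}$. Thus $\Omega$
has conformal radius at least $q^{2}\varrho>1/2$, and Lemma~\ref{lem:area} gives
$S_{2}^{\Gamma}(z)<1/\pi$.

(4) The space $\mathcal{S}_{2}^{\Gamma'}$ is spanned by the fourth power of Dedekind's function $\eta$,
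and $y|\eta(z)|^{4}$ is maximal at $z=e^{\pi i/3}$ \cite[Section~4]{OPS}. A primitive of $\eta^{4}$ is a
universal covering of the complement of a hexagonal lattice, and it sends $e^{\pi i/3}$ to the center
of a lattice triangle. Scale it so that this triangle has circumradius one; the torus then has area
$3\sqrt{3}/2$. By Rademacher's computation~\cite{Rad}, in the disk model centered at $e^{\pi i/3}$ the
derivative of this covering at $0$ has modulus $\beta:=\Gamma(1/6)/(\Gamma(1/3)\Gamma(5/6))$. Therefore
\[
\sup_{z\in\HH}S_{2}^{\Gamma'}(z)=\frac{\beta^{2}/4}{3\sqrt{3}/2}=\frac{\beta^{2}}{6\sqrt{3}}.\qedhere
\]
\end{proof}

\section{Appendix}

\subsection{Point sets without short cycles}
Cycles and jumps are as in Definition~\ref{def:adm}. A uniformly random permutation has too many
cycles of length two with small jumps. We use a random permutation that excludes these by design, but
is random enough to control the longer cycles.

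\begin{lem}\label{lem:net}
Let $M=9^{h}$ with an integer $h\geq 1$, and suppose that
\[
0<\nu\leq 1/81,\qquad Q\geq 2\cdot 9^{9}h,\qquad Q^{2}\geq 8\nu\,(9^{9}h)^{3}.
\]
Then there is a set $P_{0}\subset\{0,\ldots,M-1\}^{2}$ of at least $M/2$ points, no two of which agree
in either coordinate, such that every cycle in $P_{0}$ satisfies
$Q^{m-2}\delta_{1}\cdots\delta_{m}\geq\nu M$.
\end{lem}

\begin{proof}
\emph{Step 1: A slowly varying random function.} Let $|\cdot|$ be the maximum norm on $\RR^{2}$, and
put $\chi(x):=\min\{1,\max\{0,2-|x|/36\}\}$. With independent $\xi_{y}$, uniformly distributed in
$[0,9)$, define
\[
s(x):=\Big\lfloor\sum_{y\in 72\ZZ^{2}}\xi_{y}\,\chi(x-y)\Big\rfloor.
\]
On each square of the grid $72\ZZ^{2}$ only the four corners contribute, so the sum is $1$-Lipschitz.
At every $x$, one of the coefficients $\chi(x-y)$ equals $1$. Hence:
\begin{enumerate}
\item[(i)] $|s(x)-s(x')|\leq 1$ if $|x-x'|\leq 1$;
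\item[(ii)] $s(x)$ is uniformly distributed modulo $9$;
\item[(iii)] $s(x)$ is independent of the family of all $s(x')$ with $|x-x'|\geq 144$.
\end{enumerate}
Let $s_{1},\ldots,s_{h}$ be independent copies of $s$.

\emph{Step 2: The permutation.} For $p=(u,v)\in\{0,\ldots,M-1\}^{2}$, let
$U_{t}:=\lfloor u/9^{h-t}\rfloor$ and $V_{t}:=\lfloor v/9^{h-t}\rfloor$ be the numbers formed by the
first $t$ digits in base $9$. Put $x_{t}(p):=(U_{t-1},V_{h-t})$. Let $\mathcal{P}$ be the set of points
$p$ satisfying
\begin{equation}\label{eq:digits}
2U_{t}+4V_{h+1-t}\equiv s_{t}(x_{t}(p))\pmod 9\qquad(t=1,\ldots,h).
\end{equation}
For $0\leq t\leq h$, each possible pair $(U_{t},V_{h-t})$ occurs for exactly one point of
$\mathcal{P}$. Indeed, congruences $t+1,\ldots,h$ determine the remaining digits of $u$ one after
another, and congruences $t,\ldots,1$ determine those of $v$. The cases $t=0$ and $t=h$ show that
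$\mathcal{P}$ is the graph of a permutation.

\emph{Step 3: Cycles of length two.} We claim that distinct points of $\mathcal{P}$ satisfy
\begin{equation}\label{eq:cross}
|\Delta u|\,|\Delta v|>9^{h-2}.
\end{equation}
Suppose that $|\Delta u|\leq 9^{h-t}$ and $|\Delta v|\leq 9^{t-1}$ for some $1\leq t\leq h$. Then
$U_{t}$, $V_{h+1-t}$, and $x_{t}$ each differ by at most $1$ between the two points. By (i) and
\eqref{eq:digits}, we get $2\Delta U_{t}+4\Delta V_{h+1-t}\equiv 0$ or $\pm1\pmod 9$. This forces
$\Delta U_{t}=\Delta V_{h+1-t}=0$, so the points coincide by Step~2, a contradiction. Now take $t\geq 1$
minimal with $|\Delta v|\leq 9^{t-1}$. Then $|\Delta v|>9^{t-2}$ and $|\Delta u|>9^{h-t}$, the latter
being trivial if $t=h+1$. This proves \eqref{eq:cross}, and with it the required inequality for $m=2$.

\emph{Step 4: Approximate independence.} Let two grid points satisfy \eqref{eq:cross}. If
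$|\Delta x_{t}|<144$, then $|\Delta u|<144\cdot 9^{h-t+1}$ and $|\Delta v|<144\cdot 9^{t}$, and so
\[
|\Delta v|/144<9^{t}<144\cdot 9^{3}\,|\Delta v|.
\]
Since $144^{2}\cdot 9^{3}<9^{8}$, this happens for at most eight values of $t$. We deduce that any
distinct grid points $p_{1},\ldots,p_{m}$ satisfy
\begin{equation}\label{eq:prob}
\mathrm{Prob}(p_{1},\ldots,p_{m}\in\mathcal{P})\leq\frac{9^{8(m-1)}}{M}\,
\mathrm{Prob}(p_{1},\ldots,p_{m-1}\in\mathcal{P}).
\end{equation}
Indeed, the left side vanishes unless all pairs satisfy \eqref{eq:cross}. Both probabilities are
products over $t$ of the probability that the points satisfy the $t$-th congruence. For all but at most
$8(m-1)$ values of $t$, the point $x_{t}(p_{m})$ has distance at least $144$ from every $x_{t}(p_{j})$
with $j<m$. For these $t$, by (ii) and (iii), the factor on the left is $1/9$ times the factor on the
right. For the other $t$, it is no larger.

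\emph{Step 5: Longer cycles.} Fix an even $m\geq 4$ and the $m$ jumps of a cycle, with their signs.
Then $p_{m}$ is determined as a grid point by $p_{m-1}$ and $p_{1}$. Moreover, since $\mathcal{P}$ is
the graph of a permutation, it always contains at most $M$ sequences $p_{1},\ldots,p_{m-1}$ with the
first $m-2$ prescribed jumps. Summing \eqref{eq:prob}, we see that the expected number of cycles with
these jumps is at most $9^{8(m-1)}$.

The number of signed jump sequences with $\delta_{1}\cdots\delta_{m}<Z$ is at most
$2^{m}Z(1+\log M)^{m-1}\leq 2Z(8h)^{m-1}$. Taking $Z=\nu MQ^{2-m}$, we find that the expected number
of cycles violating the required inequality is at most
\[
2\nu MQ\sum_{m\geq 4}\Big(\frac{9^{9}h}{Q}\Big)^{m-1}\leq\frac{4\nu M(9^{9}h)^{3}}{Q^{2}}\leq\frac{M}{2}.
\]
Choose $\mathcal{P}$ with at most $M/2$ such cycles, and delete one point from each to obtain $P_{0}$.
\end{proof}

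\end{document}
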